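\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Square-root law for the moments of a scalar decaying near a no-slip wall}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the decay rate $\gamma_p$ of the $p$-th moment of a
passive scalar depends on the order $p$ in a vessel with no-slip walls.
For a smooth, nondegenerate, white-in-time incompressible flow in any
dimension $d\ge2$, we prove that $\gamma_p$ lies between two constant
multiples of $\sqrt{p\kappa}+p\kappa$, for all $p\geq1$ and all values
of the diffusivity $\kappa$. The two-mode disk flow of Chertkov and
Lebedev is included. For $p\kappa\ll1$ the rates therefore neither
saturate, as they do in an unbounded flow, nor grow linearly with the
order. At large $p$ they approach a function of $p\kappa$ alone. The
logarithm of the probability of decay at an anomalously small rate
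$\lambda$ over a long time $t$ is of order $-\kappa t/\lambda$.
\end{abstract}

\maketitle

The theory of a scalar $\theta$ in a smooth random flow goes back to
Batchelor \cite{Bat} and Kraichnan \cite{Kra}. In an unbounded flow
with a linear velocity profile, the moment $\langle|\theta|^p\rangle$
decays as $\exp(-\gamma_pt)$. The rate is independent of the
diffusivity $\kappa$ and stops growing beyond a critical order $p$
\cite{Son,BF}. Chertkov and Lebedev \cite{CL} pointed out that in a
vessel the late stage is controlled instead by the fluid next to the
wall. For a two-mode flow in a disk they found that the mean
concentration decays at a rate of order $\sqrt\kappa$. They expected a
similar slowing of the higher correlation functions, but left
intermittency aside. Lebedev and Turitsyn \cite{LT} computed the
constant for the mean and found the spatial profile of all moments.
For the rates they gave the estimate $\gamma_n\sim\sqrt\kappa$,
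obtained by balancing terms in the $n$-point equation, and left the
dependence on $n$ open. The wall region has since been studied
numerically \cite{SH,BDM,ChL}. The rigorous results known to us concern
heat exchange through walls \cite{FGL,FLN} or decay without walls
\cite{BBP,GY,Sta}. The dependence on the order has been examined for
random shear flows \cite{Maj,BM,Van}. In this Letter we prove that
$\gamma_p$ is of order $\sqrt{p\kappa}+p\kappa$ in a no-slip vessel,
with constants that depend on neither $p$ nor $\kappa$.

The origin of this law can be seen from a rough argument. Take the
vessel size and the stirring time as units. At a distance $\ell$ from
the wall the tangential velocity is of order $\ell$ and the normal
velocity is of order $\ell^2$. A sheet of scalar lying at this depth is
thus distorted in a time $\ell^{-2}$. Occasionally the flow keeps
undoing its own distortions. If this costs a fixed factor in
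probability per distortion time, an episode of length $t$ has
probability $\exp(-\ell^2t)$. Meanwhile the sheet fades only by
molecular diffusion, as $\exp(-\kappa t/\ell^2)$. Its contribution to
the $p$-th moment decays at the rate $\ell^2+p\kappa/\ell^2$, which is
smallest at $\ell\sim(p\kappa)^{1/4}$. The same balance occurs in
Majda's linear random shear \cite{Maj}, where at a fixed streamwise
wavenumber the $n$-point problem is a harmonic oscillator. There the
deformation is a single number. In a chaotic flow the modes do not
commute and the deformation has infinitely many components, so it is
not evident that the cost of controlling it is linear in $t$. One must
also exclude every cheaper way of delaying the decay. We settle the
first point by a doubling argument, and the second by an exact
inequality between moments of different orders.

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected domain
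with a smooth boundary, and let $q$ be the distance to the wall. The
scalar obeys
\begin{equation}
\partial_t\theta+\bm v\cdot\nabla\theta=\kappa\nabla^2\theta,\qquad
\bm v=\sum_{k=1}^K\bm\sigma_k(\bm r)\,\xi_k(t),
\label{eq}
\end{equation}
in the Stratonovich sense, with zero flux through the wall. The $\xi_k$
are Gaussian white noises,
$\langle\xi_j(t)\xi_k(t')\rangle=2\delta_{jk}\delta(t-t')$. The modes
$\bm\sigma_k$ are smooth in $\overline\Omega$, solenoidal, and zero on
the wall. Their tangential components are then $O(q)$ and their normal
components are $O(q^2)$. Let $S_t$ be the solution operator on the
space $L^2_0$ of square-integrable functions with zero mean. We write
$\|\cdot\|$ for $L^2$ and operator norms and $(\cdot,\cdot)$ for the
scalar product, and define
\begin{equation}
\gamma_p(\kappa)=-\lim_{t\to\infty}t^{-1}\ln\langle\|S_t\|^p\rangle .
\label{def}
\end{equation}
The limit exists by subadditivity, which also gives
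$\langle\|S_t\|^p\rangle\ge e^{-\gamma_pt}$ for all $t$. For even $n$
we show below that $\gamma_n$ is the decay rate of
$\int\langle\theta^n\rangle\,d\bm r$ for generic initial data.

Let $G$ be the group generated by the flows of all linear combinations
of the modes. It acts on pairs $(\bm r,\bm e)$, with $\bm e$ a unit
gradient direction, by
$(\bm r,\bm e)\mapsto(g(\bm r),\bm e'/|\bm e'|)$, where
$\bm e'=[Dg(\bm r)^T]^{-1}\bm e$. We call the flow nondegenerate if
the following conditions hold.

(i) For some $\mu>0$, in a collar $q<q_0$, and for all $\bm e$,
\begin{equation}
\sum_k(\bm\sigma_k\cdot\bm e)^2\ge\mu q^4(\bm e\cdot\nabla q)^2 .
\label{wall}
\end{equation}

(ii) $G$ has an open orbit $\Omega_0\subset\Omega$ of full volume.

(iii) No probability measure on $\Omega\times S^{d-1}$ is
$G$-invariant.

\noindent
The first condition is the usual $q^4$ law for the eddy diffusivity,
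the second excludes barriers, and the third is Furstenberg's criterion
for chaos \cite{Fur}. After the proof we verify them for the disk flow
of Ref.~\cite{CL} and for explicit flows in every $\Omega$.

\medskip\noindent
{\bf Theorem.} {\it For a nondegenerate flow there are constants
$0<c_1<c_2$, depending only on $\Omega$ and the modes, such that for
all $p\ge1$ and $\kappa>0$
\begin{equation}
c_1\left(\sqrt{p\kappa}+p\kappa\right)\le\gamma_p(\kappa)\le
c_2\left(\sqrt{p\kappa}+p\kappa\right).
\label{main}
\end{equation}
For every $s>0$ the sequence $\gamma_n(s/n)$, $n=2,4,\dots$, is
nondecreasing, and the limit
\begin{equation}
\Gamma(s)=\lim_{p\to\infty}\gamma_p(s/p)
\label{Gamma}
\end{equation}
exists and is finite. Conditions (i)--(iii) are needed only for the
lower bound in Eq.~(\ref{main}).}

\medskip
We use three standard facts \cite{Kun,FGV}. Let $g_t$ be the Lagrangian
map and $V_t\theta=\theta\circ g_t^{-1}$ the unitary solution operator
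at $\kappa=0$. First, in Lagrangian coordinates Eq.~(\ref{eq}) is a
divergence-form parabolic equation without drift. Energy identities and
the maximum principle therefore hold in each realization. In particular
$\|S_t\|\le1$. Nash's inequality bounds $S_1$ as a map from $L^2_0$ to
$L^\infty$, and hence in the Hilbert--Schmidt norm, by a nonrandom
constant depending on $\kappa$. Second, $\bm v(t)$ and $-\bm v(T-t)$
have the same statistics, and the latter field generates the adjoint
operators. Thus $(S_T^*,V_T^*)$ is distributed as $(S_T,V_T)$. Third,
It\^o's formula closes the equation for the $n$-point function:
$\langle S_t^{\otimes n}\rangle=e^{-tH_n}$ on $(L^2_0)^{\otimes n}$.
Here $H_n$ is the self-adjoint operator of the form
\begin{equation}
{\cal E}_n(F)=\sum_k\|A_kF\|^2+\kappa\sum_{i=1}^n\|\nabla_iF\|^2 ,
\label{form}
\end{equation}
with $A_k=\sum_i\bm\sigma_k(\bm r_i)\cdot\nabla_i$, defined on
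$H^1(\Omega^n)\cap(L^2_0)^{\otimes n}$. Its spectrum is discrete, and
we denote its lowest eigenvalue by $E_n(\kappa)$. The letters $c$ and
$C$ stand for positive constants independent of $n$ and $\kappa$.

We begin by identifying the rates with these eigenvalues.

\medskip\noindent
{\bf Lemma 1.} {\it For even $n$, $\gamma_n=E_n$, and $E_n$ has a
symmetric eigenfunction.}

\medskip
Since $e^{-tE_n}=\|\langle S_t^{\otimes n}\rangle\|\le
\langle\|S_t\|^n\rangle$, we have $\gamma_n\le E_n$. For the converse,
write $S_{t+2}=S''S'S$ with independent factors of durations $1$, $t$
and $1$. Let $\zeta$ be an independent white noise on $L^2_0$. Any
Hilbert--Schmidt operator $M$ satisfies
$\|M\|^n\le\|M\|_{HS}^n\le\langle\|M\zeta\|^n\rangle_\zeta$. If $Z$ is
the kernel of $S''^*S''$, then
$\|S''\phi\|^n=(Z^{\otimes n/2},\phi^{\otimes n})$. Consequently
\[
\langle\|S_{t+2}\|^n\rangle\le
\left(\langle Z^{\otimes n/2}\rangle,\,
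e^{-tH_n}\langle(S\zeta)^{\otimes n}\rangle\right).
\]
Both averages on the right are square integrable, and the second is
symmetric. Hence $\gamma_n$ is at least the lowest eigenvalue in the
symmetric sector, which is at least $E_n$. This proves the lemma.

If $F$ is a normalized symmetric ground state, then
\[
\langle\|S_t\theta_0\|^n\rangle\ge\|e^{-tH_n}\theta_0^{\otimes n}\|
\ge|(F,\theta_0^{\otimes n})|\,e^{-\gamma_nt}.
\]
So the rate $\gamma_n$ is attained for every $\theta_0$ outside the
zero set of a nonzero polynomial. By the $L^\infty$ bound on $S_1$, the
moment $\int\langle\theta^n\rangle\,d\bm r$ has the same rate.

The next statement says that raising the order speeds up the decay at
least as much as raising the diffusivity in the same proportion.

\medskip\noindent
{\bf Lemma 2.} {\it For even $m\le n$,
\begin{equation}
\gamma_n(\kappa)\ge\gamma_m(n\kappa/m).
\label{mono}
\end{equation}}

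Put $\kappa'=n\kappa/m$. Choose a set $I$ of $m$ particles, give them
the diffusivity $\kappa'$, and let the other $n-m$ particles move
without diffusion. Up to the order of the factors, the averaged
evolution is
\[
P_t=\left\langle S_t(\kappa')^{\otimes m}\otimes
V_t^{\otimes(n-m)}\right\rangle .
\]
It is a semigroup by independence of increments, and it is self-adjoint
by time reversal. Since $V_t$ is unitary,
$\|P_t\|\le\langle\|S_t(\kappa')\|^m\rangle$. Self-adjointness gives
$\|P_t\|=\|P_{jt}\|^{1/j}$, and letting $j\to\infty$ we obtain
$\|P_t\|\le\exp[-t\gamma_m(\kappa')]$. Now let $F$ be a finite sum of
products of nonconstant Neumann eigenfunctions. Differentiating
$(F,P_tF)$ at $t=0$ by It\^o's formula yields
\[
\sum_k\|A_kF\|^2+\kappa'\sum_{i\in I}\|\nabla_iF\|^2\ge
\gamma_m(\kappa')\|F\|^2 .
\]
Average this inequality over all sets $I$, as in the Hall--Post bounds
of few-body quantum mechanics \cite{HP}. Each particle belongs to a
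fraction $m/n$ of the sets, so the left-hand side becomes
${\cal E}_n(F)$. The functions $F$ are dense in the domain of the form,
and Lemma 1 gives Eq.~(\ref{mono}).

Thus a lower bound on the variance rate will give a lower bound at
every order.

\medskip\noindent
{\bf Lemma 3.} {\it For a nondegenerate flow,
$\gamma_2(\kappa)\ge c(\sqrt\kappa+\kappa)$.}

\medskip
The Poincar\'e inequality gives $E_2\ge c\kappa$. It remains to exclude
a sequence $\kappa_j\to0$ with normalized functions $F_j$ such that
${\cal E}_2(F_j)=o(\sqrt{\kappa_j})$. We show that the wall must
release a finite part of such a sequence, and that the bulk cannot
hold it.

Following Ref.~\cite{HO}, introduce
$f_j(\bm r)=\|F_j(\bm r,\cdot)\|$, so that $\|f_j\|=1$.
Incompressibility in the second variable gives
$f_j\,\bm\sigma_k\cdot\nabla f_j=\int F_jA_kF_j\,d\bm r_2$. By the
Cauchy--Schwarz inequality,
$\|\bm\sigma_k\cdot\nabla f_j\|\le\|A_kF_j\|$, and likewise
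$\|\nabla f_j\|\le\|\nabla_1F_j\|$. Condition (i) and the inequality
$\mu q^4+\kappa\ge2\sqrt{\mu\kappa}\,q^2$ then imply
\[
\int_{q<q_0}q^2(\partial_qf_j)^2\,d\bm r\le
\frac{{\cal E}_2(F_j)}{2\sqrt{\mu\kappa_j}}\to0 .
\]
We may take $q_0$ so small that normal coordinates are regular in the
collar. Along each normal apply Hardy's inequality,
$\int_0^\infty w^2dq\le4\int_0^\infty q^2(w')^2dq$, to $w=\chi(q)f_j$.
Here $\chi=1$ for $q<q_0/2$ and $\chi=0$ near and beyond $q_0$. This
gives $\int_{q<q_0/2}f_j^2\le o(1)+C\int_{q\ge q_0/2}f_j^2$. Therefore
\begin{equation}
\liminf_{j\to\infty}\int_{q\ge q_0/2}f_j^2\,d\bm r>0 .
\label{bulk}
\end{equation}

Now regard $F_j$ as an integral operator and put $\rho_j=F_jF_j^*$.
This is a positive operator of unit trace with spatial density $f_j^2$.
Let $V_g\theta=\theta\circ g^{-1}$. If $g$ is the time-$t$ map of
$\sum a_k\bm\sigma_k$, then
$\|V_gF_jV_g^*-F_j\|_{HS}\le|t||a|\,{\cal E}_2(F_j)^{1/2}$. Hence for
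every $g\in G$
\begin{equation}
V_g\rho_jV_g^*-\rho_j\to0\quad\mbox{in trace norm}.
\label{inv}
\end{equation}
Along a subsequence, ${\rm tr}(B\rho_j)\to{\rm tr}(B\rho)$ for all
compact $B$. The limit $\rho$ is a positive trace-class operator that
annihilates constants and commutes with all $V_g$.

Suppose that $\rho\ne0$. Then one of its eigenspaces is a nonzero
finite-dimensional invariant subspace of $L^2_0$. Let
$u=(u_1,u_2,\dots)$ be a real orthonormal basis of it, so that $G$ acts
on $u$ by orthogonal matrices. For each field $X=g_*\bm\sigma$, with
$g\in G$ and $\bm\sigma$ a combination of modes, it follows that
$X\cdot\nabla u=M_Xu$ in the sense of distributions, with a constant
matrix $M_X$. The orbit theorem \cite{Sus} states that these fields
span the tangent spaces of every orbit. So in $\Omega_0$ the gradient
of $u$ is locally a linear function of $u$ with smooth coefficients,
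and $u$ is smooth there. Since $\Omega_0$ is connected and has full
volume, and $u$ has zero mean, $\nabla u$ does not vanish identically.
Choose $\bm r$ uniformly in $\Omega$ and an independent standard
Gaussian vector $a$. Let $\bm e$ be the direction of
$\nabla(a\cdot u)(\bm r)$, conditioned on this gradient being nonzero.
An element of $G$ preserves the law of $\bm r$ and merely rotates $a$.
The law of $(\bm r,\bm e)$ is therefore $G$-invariant, contrary to
(iii).

Thus $\rho=0$, and we can form the microlocal defect measure
\cite{Ger}. Let $B$ be a classical pseudodifferential operator of order
zero, with principal symbol $b$ and with kernel compactly supported in
$\Omega\times\Omega$. Along a further subsequence, ${\rm tr}(B\rho_j)$
converges for all such $B$. The limit is a positive functional that
vanishes on compact operators, so that
\[
{\rm tr}(B\rho_j)\to\int_{\Omega\times S^{d-1}}b\,d\nu
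\]
with a nonnegative measure $\nu$ of mass at most one. Taking for $B$
the multiplication by a cutoff and using Eq.~(\ref{bulk}), we see that
$\nu\neq0$. The principal symbol of $V_g^*BV_g$ is $b$ composed with
the action of $g$. Hence Eq.~(\ref{inv}) makes $\nu$ invariant, again
contrary to (iii). Lemma 3 is proved. (Pseudodifferential methods were
used to obtain spectral gaps on closed manifolds in
Refs.~\cite{BFP,DD}.)

We turn to the upper bound, for which we need the probability of a long
episode without net distortion.

\medskip\noindent
{\bf Lemma 4.} {\it Let $X_1,\dots,X_K$ be smooth vector fields in
$\mathbb R^d$, not necessarily solenoidal, supported in a cube $Q$. Let
$g_t$ be the flow of $\sum X_k\xi_k$. For every $\epsilon>0$ there is
$C$ such that for all $T>0$
\begin{equation}
{\rm Prob}\Big\{\sup_{t\le T}\|Dg_t-1\|_\infty\le\epsilon\Big\}
\ge e^{-C(1+T)} .
\label{conf}
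\end{equation}
The constant is uniform over families of fields bounded in
$C^\infty$.}

\medskip
The idea is the pigeonhole bound for the return probability of a
symmetric random walk \cite{Woe}. We iterate it, keeping track of the
growth of high derivatives. Set $N=3d+1$. For a diffeomorphism equal to
the identity outside $Q$, write
\[
|g|_1=\max_\pm\|Dg^{\pm1}-1\|_\infty,\quad
|g|_N=\max_\pm\|D^Ng^{\pm1}\|_\infty ,
\]
using operator norms of multilinear maps. Let ${\cal D}(\delta,R)$ be
the set where $|g|_1\le\delta$ and $|g|_N\le R$. We claim that, for
$\delta$ below a threshold depending only on $d$ and for $R\geq1$, this
set can be divided into at most
\begin{equation}
{\cal N}=\exp\left[C(R/\delta)^{1/3}\right]
\label{cells}
\end{equation}
cells such that, whenever $g$ and $h$ lie in the same cell,
\begin{equation}
h^{-1}\circ g\in{\cal D}(\delta/2,\,3R).
\label{step}
\end{equation}

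To see this, we use the Landau--Kolmogorov inequality
$\|D^iw\|_\infty\le C\|w\|_\infty^{1-i/l}\|D^lw\|_\infty^{i/l}$ on
$\mathbb R^d$. Applied to $Dg^{\pm1}-1$, it gives
$\|D^ig^{\pm1}\|_\infty\le C\delta^{1-\alpha_i}R^{\alpha_i}$ for
$2\le i\le N$, where $\alpha_i=(i-1)/(N-1)$. The chain rule expresses
$D^N(h^{-1}\circ g)$ through terms
$D^mh^{-1}[D^{i_1}g,\dots,D^{i_m}g]$ with $i_1+\dots+i_m=N$. In each of
them $\alpha_m+\alpha_{i_1}+\dots+\alpha_{i_m}=1$. The terms $m=1$ and
$m=N$ are bounded by $(1+\delta)R$ and $(1+\delta)^NR$. Every other
term has at least two factors of order two or higher, and is at most
$C\delta R$. The same holds with $g$ and $h$ exchanged, so
$|h^{-1}\circ g|_N\le(2+C\delta)R\le3R$.

If moreover $\|g-h\|_\infty\le\eta$, then $h^{-1}\circ g$ and its
inverse move points by at most $2\eta$. Interpolating once more,
$|h^{-1}\circ g|_1\le C\eta^{1-1/N}R^{1/N}$. This is at most $\delta/2$
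for $\eta=cR(\delta/R)^{N/(N-1)}$. By the Kolmogorov--Tikhomirov
theorem \cite{KT}, the functions $w$ supported in $Q$ with
$\|D^Nw\|_\infty\le R$ can be divided into $\exp[C(R/\eta)^{d/N}]$ sets
of diameter at most $\eta$ in the supremum norm. We apply it to
$w=g-{\rm id}$. Since $d/(N-1)=1/3$, the claim follows.

Put $T_j=2^jT_0$, $\delta_j=2^{-j}\delta_0$ and
$1+\epsilon_j=\prod_{i=0}^j(1+\delta_i)$. Choose $\delta_0$ below the
threshold and so small that all $\epsilon_j\le\epsilon$. Let
${\cal A}_j$ be the event
\[
g_{T_j}\in{\cal D}(\delta_j,3^j),\qquad
\sup_{t\le T_j}\|Dg_t-1\|_\infty\le\epsilon_j ,
\]
and let $w_j$ be its probability. The moment estimates for derivatives
of a stochastic flow and of its inverse \cite{Kun} give $w_0\ge1/2$ if
$T_0$ is small. They involve only finitely many $C^l$ norms of the
fields, so $T_0$ is uniform over bounded families.

Take independent copies $g_t$ and $h_t$ on $[0,T]$, with $T=T_j$.
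Continue the first copy by
\[
g_{T+t}=h_{T-t}\circ h_T^{-1}\circ g_T,\qquad 0\le t\le T .
\]
This continuation is driven by the noise of $h$ reversed in time and in
sign. The whole path therefore has the law of the flow on $[0,2T]$.
Suppose that both copies satisfy ${\cal A}_j$ and end in the same cell.
By Eq.~(\ref{step}), $g_{2T}\in{\cal D}(\delta_{j+1},3^{j+1})$. Also
$g_{T+t}=h_{T-t}\circ g_{2T}$, so that
$\|Dg_{T+t}-1\|_\infty\le(1+\epsilon_j)(1+\delta_{j+1})-1
=\epsilon_{j+1}$. Hence the continued path satisfies ${\cal A}_{j+1}$.
Summing over the cells and using the Cauchy--Schwarz inequality, we get
$w_{j+1}\ge w_j^2/{\cal N}_j$, where $\ln{\cal N}_j\le C\,6^{j/3}$ by
Eq.~(\ref{cells}). As $6^{1/3}<2$,
\[
-2^{-j}\ln w_j\le\ln2+C\sum_{i=0}^\infty2^{-i-1}6^{i/3}<\infty .
\]
Taking the smallest $j$ with $T_j\ge T$ proves Eq.~(\ref{conf}).

We apply the lemma at a depth $\ell\le\ell_0$, with $\ell_0$ small and
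fixed. In a boundary chart $(\bm x,q)$ each mode has components
$(q\,\bm a(\bm x,q),\,q^2b(\bm x,q))$ with smooth $\bm a$ and $b$. Put
$q=\ell y$, and let $\bm z=(\bm x,y)$ range over the cube
$Q=[-1,1]^{d-1}\times[1,3]$. In these coordinates the mode is
\[
\ell\,\big(y\,\bm a(\bm x,\ell y),\ y^2b(\bm x,\ell y)\big).
\]
The prefactor $\ell$ is absorbed by passing to the time $\ell^2t$. The
remaining fields are bounded in $C^\infty(Q)$ uniformly in $\ell$.
Multiply them by a fixed cutoff, supported in $Q$ and equal to one on a
smaller cube $Q'$. By Lemma 4, with probability at least
$\exp[-C(1+\ell^2T)]$ the resulting flow stays $\epsilon$-close to the
identity in $C^1$ for all $t\le T$. (The bound on the derivative
controls the displacement as well, since the flow is the identity
outside $Q$.)

Write the volume element as $\ell J\,d\bm z$. Fix a nonzero smooth
$\phi(\bm z)$ with zero integral, supported in the interior of $Q'$,
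and let $\theta_0$ be $\phi/J$ normalized in $L^2_0$. For small
$\epsilon$, on the above event, the trajectories that start in the
support of $\phi$ never leave $Q'$. They are therefore true Lagrangian
trajectories. It follows that $\vartheta_t=V_t\theta_0$ obeys
\[
\|\vartheta_t-\theta_0\|\le C\epsilon\le\tfrac14,\qquad
\|\nabla\vartheta_t\|\le C/\ell ,
\]
with $\epsilon$ independent of $\ell$. For $\theta_t=S_t\theta_0$ the
energy identity gives
\[
\frac{d}{dt}\|\theta_t-\vartheta_t\|^2
=2\kappa(\nabla\theta_t,\nabla\vartheta_t-\nabla\theta_t)
\le\frac\kappa2\|\nabla\vartheta_t\|^2 .
\]
Choose $T=c\ell^2/\kappa$ with $c$ small. Then
$\|\theta_T-\vartheta_T\|\le1/4$, and so
$(\theta_0,S_T\theta_0)\ge1/2$ on the event. One episode of this finite
length suffices, because $H_n$ is self-adjoint. Indeed, for even $n$,
\begin{align*}
e^{-TE_n}&\ge(\theta_0^{\otimes n},e^{-TH_n}\theta_0^{\otimes n})
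=\langle(\theta_0,S_T\theta_0)^n\rangle\\
&\ge2^{-n}e^{-C(1+\ell^2T)} .
\end{align*}
We have arrived at the balance described in the introduction,
\begin{equation}
\gamma_n\le C\left(\ell^2+n\kappa/\ell^2\right),\qquad0<\ell\le\ell_0 .
\label{upper}
\end{equation}

The theorem now follows. For even $n$, the choice
$\ell=\min[\ell_0,(n\kappa)^{1/4}]$ gives the upper bound in
Eq.~(\ref{main}). The lower bound is Lemma 2 with $m=2$, combined with
Lemma 3. For real $p\geq1$ let $n$ be the even integer with
$p\le n<p+2$. H\"older's inequality and $\|S_t\|\le1$ give
$(p/n)\gamma_n\le\gamma_p\le\gamma_n$, which extends Eq.~(\ref{main})
to all $p\geq1$. By Lemma 2 the sequence $\gamma_n(s/n)$ is
nondecreasing, and by Eq.~(\ref{upper}) it is bounded, so it converges.
Finally, Eq.~(\ref{form}) shows that $E_n(\kappa)$ is nondecreasing and
$E_n(\kappa)/\kappa$ is nonincreasing in $\kappa$. Hence
\[
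\frac pn\,\gamma_n(s/n)\le\gamma_p(s/p)\le\frac np\,\gamma_n(s/n),
\]
and Eq.~(\ref{Gamma}) follows.

Let us check nondegeneracy for the disk flow of Ref.~\cite{CL}. The
combinations of its two modes have stream functions proportional to
\[
\psi_\alpha=\Psi(r)\cos2(\varphi-\alpha),\qquad\Psi=r^2U(r)/2 .
\]
We take $U$ to be any smooth function of $r^2$ that is positive for
$r<1$ and has a zero of exactly second order at $r=1$. An example is
$U=(1-r^2)^2$. One finds
$\sum_k(\bm\sigma_k\cdot\bm e)^2=(2\Psi/r)^2e_r^2+(\Psi')^2e_\varphi^2$,
which gives (i). At each point with $0<r<1$ some combination has a
radial velocity, so the set of radii visited by an orbit is open.
Rotations permute the orbits, so two such sets are equal or disjoint.
Every orbit in the punctured disk therefore visits all radii in
$(0,1)$. A circle on which $\Psi'\ne0$ lies in a single orbit, because
the modes span the plane there. Thus the punctured disk is one orbit,
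and (ii) holds.

To prove (iii), suppose that $\nu$ is invariant. At the origin the
linearized flows are pure strains with arbitrary axes. A measure on
directions that is invariant under a strain is carried by its axes, so
$\nu$ has no mass over the origin. Next consider $\psi_0$ in the sector
$|\varphi|<\pi/4$. It is positive inside the sector and zero on its
boundary, and its interior critical values are bounded away from zero.
The streamlines of the sector that pass close to the saddle at the
origin are therefore closed, and their period diverges as they approach
it. So on some open ring of streamlines the period has a nonzero
derivative with respect to $\psi_0$. On this ring the differential
rotation aligns every gradient with $\pm\nabla\psi_0$. By Poincar\'e
recurrence, $\nu$ is carried there by $\bm e\parallel\nabla\psi_0$.
Likewise, over the ring rotated by $\alpha$, it is carried by
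$\bm e\parallel\nabla\psi_\alpha$. Take a point of the ring on the axis
$\varphi=0$, where $\Psi'\ne0$. For small $\alpha\neq0$ it belongs to
both rings, and
$|\nabla\psi_0\times\nabla\psi_\alpha|=2|\Psi\Psi'\sin2\alpha|/r\ne0$.
Hence $\nu$ vanishes over a neighborhood of this point. Countably many
$G$-images of the neighborhood cover the punctured disk, so $\nu=0$.

In a general domain, (ii) and (iii) hold whenever the pair
$(\bm\sigma,D\bm\sigma)$, for combinations $\bm\sigma$ of the modes,
takes every value with ${\rm tr}\,D\bm\sigma=0$ at every interior
point. The induced fields $\tilde\sigma$ then span all tangent spaces
of the connected manifold $\Omega\times S^{d-1}$, so $G$ is transitive
on it. An invariant measure solves ${\rm div}(\nu\tilde\sigma)=0$ for
all these fields, and so has a smooth positive density. But a
combination with $\bm\sigma(\bm r)=0$ and
$D\bm\sigma(\bm r)={\rm diag}(1,-1,0,\dots)$ fixes the point
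$(\bm r,\bm e_1)$, where ${\rm div}\,\tilde\sigma=d\ne0$. This is a
contradiction. For an explicit family take
$\sigma_i=\partial_j(\varrho^2\Pi_{ij})$. Here $\varrho$ is smooth,
positive in $\Omega$ and equal to $q$ near the wall, and $\Pi$ runs
over a basis of antisymmetric matrices with polynomial entries of
degree at most two. These modes realize all the pairs
$(\bm\sigma,D\bm\sigma)$. At any point of the collar, an affine $\Pi$
that vanishes there and has $\partial_j\Pi_{ij}=\partial_iq$ gives
$\bm\sigma=q^2\nabla q$ at that point. Its coefficients are bounded, so
(i) follows from the Cauchy--Schwarz inequality.

The uniformity in $p$ also determines the statistics of slow decay. Let
$4c_2\kappa\le\lambda\le c_1\sqrt\kappa/2$, and put
$W_t={\rm Prob}\{\|S_t\|\ge e^{-\lambda t}\}$. Then all limit points of
$-t^{-1}\ln W_t$ as $t\to\infty$ lie in the interval
\begin{equation}
\left[\,\frac{c_1^2}{4}\,\frac\kappa\lambda\,,\
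8c_2^2\,\frac\kappa\lambda\,\right].
\label{ld}
\end{equation}
The left endpoint follows from Chebyshev's inequality with
$p=c_1^2\kappa/4\lambda^2$. For the right endpoint take
$p=16c_2^2\kappa/\lambda^2$, so that $\gamma_p\le p\lambda/2$, and use
$e^{-\gamma_pt}\le\langle\|S_t\|^p\rangle\le W_t+e^{-p\lambda t}$.

The square root is a consequence of the no-slip condition. Suppose
instead that the normal velocity is $O(q^\beta)$ and the tangential
velocity is $O(q^{\beta-1})$, for an integer $\beta\ge1$, and that
Eq.~(\ref{wall}) holds with $q^{2\beta}$ in place of $q^4$. Only two
steps of the proof change. In Lemma 3 one uses
$\mu q^{2\beta}+\kappa\ge c\kappa^{1-1/\beta}q^2$, and in
Eq.~(\ref{upper}) the term $\ell^2$ becomes $\ell^{2\beta-2}$. Under
(ii) and (iii) the rate is then of order
$(p\kappa)^{1-1/\beta}+p\kappa$. For a free-slip wall, $\beta=1$, it
stays of order one up to $p\sim1/\kappa$, as in the saturation found in
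Refs.~\cite{Son,BF}.

In summary, the $\sqrt\kappa$ law of Refs.~\cite{CL,LT} holds at every
fixed order, and its coefficient grows as $\sqrt p$. In terms of the
stirring rate $\sigma$ and the Peclet number,
$\gamma_p\sim\sigma\sqrt{p/Pe}$ for $1\le p\lesssim Pe$. The ratio
$\gamma_p/p$ falls as $p^{-1/2}$ throughout this range. The decay is
therefore intermittent in time: at large $Pe$, normalized moments of
sufficiently high order grow exponentially. A test in an experiment or
a simulation requires an average over repeated runs, because within one
realization all spatial $L^p$ norms decay at the same rate.

Several questions remain. We have not found the optimal constants in
Eq.~(\ref{main}), nor shown that $\Gamma(s)/\sqrt s$ has a limit as
$s\to0$. For the almost sure decay rate the theorem gives only the
lower bound $c_1\sqrt\kappa$. The proofs use both the independence of
the velocity increments and their symmetry under time reversal. Flows
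with a finite correlation time or a mean current, including the pipe
flow discussed in Ref.~\cite{CL}, are not covered.

\end{document}
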